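\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\QA}{Q_{\mathrm{Ai}}}
\newcommand{\Kn}{\mathcal{K}_n}
\newcommand{\Hn}{\mathcal{H}_n}
\newcommand{\Pn}{\mathcal{P}_n}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Universality at the Edge for Unitary Matrix Models\\ with Continuous Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the local eigenvalue statistics of a unitary or hermitian matrix model at a square-root edge are given by the Airy kernel for every continuous potential which is $C^{3/2+\eps}$ near that edge. Nothing is assumed about the rest of the support. The exponent $3/2$ is sharp, and in general the edge has to be centred at an $n$-dependent point. For potentials with modulus of continuity $o(\log^{-2}(1/t))$ we find a necessary and sufficient condition for the Airy limit at the endpoint of the support itself, and we show that this modulus is sharp too. The proofs use potential theory and $L^2$-estimates for the $\bar\partial$-equation in place of asymptotics of orthogonal polynomials.
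\end{abstract}

\section{Introduction}

A unitary matrix model is a conjugation invariant probability law on $U(n)$ under which the eigenvalues $e^{i\lambda_j}$ have the joint density
\begin{equation}\label{jd}
p_n(\lambda_1,\dots,\lambda_n)=\frac1{Z_n}\prod_{j<k}\bigl|e^{i\lambda_j}-e^{i\lambda_k}\bigr|^2
\exp\Bigl\{-n\sum_{j=1}^nV(\lambda_j)\Bigr\}.
\end{equation}
Throughout the paper the potential $V$ is a continuous real $2\pi$-periodic function, not necessarily even. The marginal densities $p_l^{(n)}$ of \eqref{jd} are determinants (see \cite{Me}),
\[
\frac{n!}{(n-l)!}\,p^{(n)}_l(\lambda_1,\dots,\lambda_l)=\det\{K_n(\lambda_j,\lambda_k)\}_{j,k=1}^l,
\]
where $K_n$ is the kernel of the orthogonal projection onto the span of the functions $e^{i(k-(n-1)/2)\lambda}e^{-nV(\lambda)/2}$, $0\le k<n$.

In the global regime the eigenvalues are distributed according to the equilibrium measure $\nu$. This is the unique probability measure for which the function
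\begin{equation}\label{EL}
V(\lambda)-2\int\log|e^{i\lambda}-e^{i\mu}|\,\nu(d\mu)
\end{equation}
equals its minimum everywhere on $\sigma=\operatorname{supp}\nu$ (see \cite[Ch.~I]{ST}). The local regime near an endpoint of $\sigma$ is expected to be independent of $V$, provided that the density of $\nu$ vanishes there as a square root. It should then be described by the Airy kernel
\[
\QA(x,y)=\frac{\Ai(x)\Ai'(y)-\Ai'(x)\Ai(y)}{x-y}.
\]

For hermitian matrix models this was proved for real analytic potentials (see \cite{DKMVZ,DG,PS}). McLaughlin and Miller \cite{MM} extended it to potentials with two Lipschitz continuous derivatives whose equilibrium measure lives on finitely many intervals and is regular everywhere. To our knowledge this is the weakest smoothness under which the Airy limit has been established. Bourgade, Erd\H os and Yau \cite{BEY} treated all $\beta$-ensembles with regular one-interval $C^4$ potentials. Levin and Lubinsky \cite{LL11} showed, for a class of non-analytic weights, that the Airy limit is equivalent to ratio asymptotics of the Christoffel functions at the edge. For the model \eqref{jd}, the case of $V$ proportional to $\cos\lambda$ goes back to \cite{BDJ}. Poplavskyi \cite{Po} proved weak convergence of the rescaled marginal densities for even potentials with four bounded derivatives near $\sigma$, when $\sigma$ is a single arc and $\nu$ is regular. In the bulk much less smoothness is known to suffice \cite{LL08}.

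In the present paper we determine how much smoothness is needed at the edge, both near the endpoint and away from it. We consider a right endpoint $\theta$; a left one is reduced to it by $\lambda\mapsto-\lambda$. Denote by $\omega(f,t)$ the modulus of continuity of $f$ on the set indicated.

\medskip
\textbf{Condition C1.} \emph{For some $r>0$ we have $\sigma\cap(\theta-r,\theta+r)=(\theta-r,\theta]$, and on this interval $\nu$ has a density $\rho$ such that, with some $\gamma>0$,}
\[
\rho(\theta-s)=\pi^{-1}\gamma^{3/2}s^{1/2}(1+o(1)),\qquad s\downarrow0 .
\]

\textbf{Condition C2.} \emph{On some neighbourhood of $\theta$ the potential is continuously differentiable and $\int_0^1\omega(V',t)\,t^{-3/2}dt<\infty$.}

\medskip
\textbf{Condition C3.} \emph{On some neighbourhood of $\sigma$ we have $\omega(V,t)=o(\log^{-2}(1/t))$ as $t\to0$.}
\medskip

Condition C2 holds if $V'$ is H\"older continuous near $\theta$ with an exponent greater than $1/2$. Condition C3 holds for every H\"older continuous $V$. Given a centre $\theta_n$, we set
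\[
\Kn(s,t)=\frac1{\gamma n^{2/3}}K_n\Bigl(\theta_n+\frac{s}{\gamma n^{2/3}},\,\theta_n+\frac{t}{\gamma n^{2/3}}\Bigr),
\]
so that $\det\{\Kn(t_j,t_k)\}_{j,k=1}^l$ are the rescaled marginal densities.

Our first result says that edge universality is a local property of the potential.

\begin{thm}\label{t:local}
Let $V$ be a continuous potential satisfying {\rm C1} and {\rm C2}. Then there is a non-random sequence $\theta_n\to\theta$ with the following properties.
\begin{itemize}
\item[\rm(i)] $\Kn\to\QA$ uniformly on compact subsets of $\R^2$.
\item[\rm(ii)] There is $\eps>0$ such that, for any Borel set $\Delta\subset\R$ bounded from below, the probability that $(\theta_n+\Delta/\gamma n^{2/3})\cap(\theta-\eps,\theta+\eps)$ contains no $\lambda_j$ converges to the Fredholm determinant $\det(1-\QA)_{L^2(\Delta)}$. In particular, the last $\lambda_j$ in $(\theta-\eps,\theta+\eps)$ obeys the Tracy--Widom law.
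\end{itemize}
\end{thm}

Under C3 no recentring is needed, and C2 can be replaced by a condition at the single point $\theta$ which is also necessary.

\begin{thm}\label{t:iff}
Let $V$ be a continuous potential satisfying {\rm C1} and {\rm C3}, and let $\theta_n=\theta$.
\begin{itemize}
\item[\rm(a)] Assertion {\rm(i)} holds if and only if, for some $a\in\R$,
\begin{equation}\label{taylor}
V(\theta+s)=V(\theta)+as+o(|s|^{3/2}),\qquad s\to0 .
\end{equation}
In this case {\rm(ii)} holds as well.
\item[\rm(b)] The rescaled marginal densities converge weakly to $\det\{\QA(t_j,t_k)\}_{j,k=1}^l$ for all $l$ if and only if there is $a\in\R$ such that, for every $\eps>0$, the set
\[
\{s:\ |V(\theta+s)-V(\theta)-as|>\eps|s|^{3/2}\}
\]
has Lebesgue density zero at $s=0$.
\end{itemize}
\end{thm}

Both thresholds are exact.

\begin{thm}\label{t:sharp}
{\rm(a)} There is a potential satisfying {\rm C1}, with $V'$ H\"older continuous of exponent $1/2$, for which no sequence $\theta_n\to\theta$ has the properties {\rm(i)} and {\rm(ii)}.

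{\rm(b)} There is a potential satisfying {\rm C1}, real analytic near $\theta$ and with $\omega(V,t)=O(\log^{-2}(1/t))$ on the whole circle, for which $\Kn(t,t)$ with $\theta_n=\theta$ does not converge to $\QA(t,t)$, even weakly.
\end{thm}

\begin{rema}
Theorems \ref{t:local} and \ref{t:iff} also hold for hermitian matrix models with a continuous potential $V$ on $\R$ such that $V(x)-2\log|x|\to+\infty$ as $|x|\to\infty$. The proof below covers both cases. Thus Theorem \ref{t:iff} contains the edge limits of the kernel found in \cite{MM} and \cite{Po}. Away from $\theta$ we allow infinitely many components of $\sigma$, zeros of the density, a singular part of $\nu$, and minima of \eqref{EL} outside $\sigma$. We do not obtain a rate of convergence, and the method is confined to $\beta=2$.
\end{rema}

\begin{rema}
In the notation of \cite{Po}, the formula for $\rho$ given there yields $\gamma=\sin^{1/3}\theta\,(P(\theta)/4\pi)^{2/3}$. The constant printed in the main theorem of \cite{Po} has $\tan(\theta/2)$ in place of $\sin\theta$, which appears to be a misprint.
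\end{rema}

We identify the limit of $\Kn$ as the reproducing kernel of a space of entire functions, an approach developed by Levin and Lubinsky \cite{LL08,LL11}. The scheme of bounding the kernel from above by a growth estimate and from below by trial polynomials is taken from the theory of Bergman kernels. See Berman \cite{Be} for the use of H\"ormander's estimate in the bulk, and Cronvall and Wennman \cite{CW} for the edge of random normal matrices. Two further observations are needed here. First, the harmonic measure of the distant part of the spectrum, seen from the edge scale, is $O(n^{-1/3})$, so errors of size $e^{o(n^{1/3})}$ there are harmless. Second, if the errors are larger, the distant part can be replaced by one suitably chosen polynomial, which serves as the boundary datum of a local obstacle problem. The free boundary point of that problem is $\theta_n$.

In Section~\ref{s:op} we pass to the real line and collect estimates for polynomials. Section~\ref{s:main} derives the three theorems from four lemmas, whose proofs occupy Section~\ref{s:aux}. The facts about the Airy function that we use are in the Appendix.

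\section{Orthogonal Polynomials}\label{s:op}

By C1 we can choose $\lambda_0$ with $\lambda_0+\pi\notin\sigma$ and $|\theta-\lambda_0|<\pi$. For $|\lambda-\lambda_0|<\pi$ put
\[
x(\lambda)=\tan\frac{\lambda-\lambda_0}2-\tan\frac{\theta-\lambda_0}2,\qquad
2q(x(\lambda))=V(\lambda)+\log x'(\lambda).
\]
Let $\Pn$ be the space of polynomials of degree less than $n$ with the norm
\[
\|P\|_n^2=\int_\R|P(x)|^2e^{-2nq(x)}dx,
\]
and let $p_0,\dots,p_{n-1}$ be its real orthonormal polynomials. The functions $P(x(\lambda))e^{-nq(x(\lambda))}x'(\lambda)^{1/2}$, $P\in\Pn$, form exactly the range of $K_n$. Hence $K_n$ is obtained by the change of variable $x=x(\lambda)$ from the kernel
\begin{equation}\label{Kline}
\sum_{k=0}^{n-1}p_k(x)p_k(y)\,e^{-nq(x)-nq(y)}.
\end{equation}
Since $x(\lambda)$ is an analytic diffeomorphism near $\sigma$, all hypotheses and conclusions of our theorems are preserved, with $\gamma$ replaced by $\gamma/x'(\theta)$.

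From now on $\nu$, $\sigma$, $\rho$, $\gamma$ and $\Kn$ refer to the real line, and the edge is at $0$. We only use the following facts. The function $q$ is continuous, $e^{-2q(x)}\le C(1+x^2)^{-1}$, the set $\sigma$ is compact, and for some constant $\ell$ the function
\[
U(z)=\int\log|z-x|\,\nu(dx)+\ell
\]
is continuous on $\C$ and satisfies
\begin{equation}\label{Uq}
U\le q\ \text{ on }\R,\qquad U=q\ \text{ on }\sigma .
\end{equation}
The same facts hold for a hermitian model with $q=V/2$ (see \cite[Ch.~I]{ST}).

We write $D(z,\delta)$ for a disc and $dA$ for the area measure. The Riesz measure of $v$ is $\Delta v/2\pi$, and fractional powers are principal. The positive constants $c,C$ do not depend on $n$, the symbol $\eps_n$ denotes various sequences tending to zero, and $n$ is always large. Standard results on subharmonic functions are taken from \cite{Ra}.

Two elementary inequalities will be used repeatedly. Expansion in Legendre polynomials gives $\max_I|P|^2\le n^2|I|^{-1}\int_I|P|^2dx$ for $P\in\Pn$ and any interval $I$. Therefore
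\begin{equation}\label{nik}
|P(x)|^2e^{-2nq(x)}\le n^2\delta^{-1}e^{2n\omega(q,\delta)}\|P\|_n^2,
\end{equation}
where the modulus of continuity is taken on $[x-\delta,x+\delta]$. Next, let $v$ be subharmonic near $\overline{D(x,\sqrt\delta)}$, with $v\le q(x)+M$, $M\ge0$, and with $v\le q$ on the real diameter. The two constants theorem in each half-disc gives
\begin{equation}\label{two}
v(z)\le q(x)+\omega(q,\sqrt\delta)+CM\sqrt\delta,\qquad z\in D(x,\delta).
\end{equation}

\begin{prop}\label{p:U}
Under {\rm C1}, with $a=-\int x^{-1}\nu(dx)$,
\[
U(z)=q(0)+a\re z-\tfrac23\gamma^{3/2}\re z^{3/2}+o(|z|^{3/2}),\qquad z\to0 .
\]
\end{prop}

\begin{proof}
Put $k(w)=\log|1+w|-\re w$. Then $U(z)-U(0)-a\re z=\int k(-z/x)\,\nu(dx)$. We have
\[
\frac1\pi\int_0^\infty k(z/s)\sqrt s\,ds=-\frac23\re z^{3/2},\qquad
\int_0^\infty|k(z/s)|\sqrt s\,ds\le C|z|^{3/2}.
\]
The first formula follows by differentiation from $\int_0^\infty s^{-1/2}(s+z)^{-1}ds=\pi z^{-1/2}$. For fixed $\eps>0$, the regions $|x|>\eps$ and $s>\eps$ contribute $O(|z|^2)$ to these integrals. It remains to use C1 on $(-\eps,0]$ and let $\eps\to0$.
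\end{proof}

Consider the subharmonic function
\[
\Phi_n(z)=\frac12\log\sum_{k=0}^{n-1}|p_k(z)|^2=\max_{\|P\|_n\le1}\log|P(z)| .
\]

\begin{prop}\label{p:Phi}
For small $\delta>0$, with the modulus of continuity taken on a neighbourhood of $\sigma$,
\begin{equation}\label{Phiup}
\Phi_n\le nU+n\omega(q,\delta)+\tfrac12\log(n^2/\delta)\quad\text{on }\C .
\end{equation}
In particular, $\Phi_n/n\le U+\eps_n$. Moreover, $\int_\Gamma(U-\Phi_n/n)_+|dz|\to0$ for every circle $\Gamma$.
\end{prop}

\begin{proof}
By \eqref{nik} and \eqref{Uq}, the bound \eqref{Phiup} holds on $\sigma$. It extends to $\C$ by the maximum principle for $\Phi_n-nU$.

Now take monic polynomials $P_n$ of degree $n-1$ with zeros in $\sigma$ whose normalized counting measures converge to $\nu$. The functions $v_n=(n-1)^{-1}\log|P_n|+\ell$ converge to $U$ in $L^1(\Gamma)$. Since $U$ is continuous, the principle of descent gives $v_n\le U+\eps_n$ on $\sigma$, and then on $\C$ by the maximum principle. Hence $\|e^{(n-1)\ell}P_n\|_n^2\le e^{o(n)}\int e^{-2q}dx$, and so $\Phi_n\ge(n-1)v_n-o(n)$.
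\end{proof}

\section{Proof of Theorems \ref{t:local}--\ref{t:sharp}}\label{s:main}

Suppose we are given centres $b_n\to0$, real numbers $a_n$, and functions $u_n$ subharmonic on $\C$. Put $N=\gamma n^{2/3}$ and $L=rN$ with a small fixed $r>0$, so that $L^{1/2}$ is of order $n^{1/3}$. Define
\begin{align*}
q_n(t)&=n\bigl[q(b_n+t/N)-q(b_n)-a_nt/N\bigr],\\
\psi_n(\zeta)&=n\bigl[u_n(b_n+\zeta/N)-q(b_n)-a_n\re\zeta/N\bigr].
\end{align*}
Let $\Hn$ be the space of entire functions
\[
f(\zeta)=N^{-1/2}P(b_n+\zeta/N)\,e^{-nq(b_n)-na_n\zeta/N},\qquad P\in\Pn,
\]
with the norm $\|f\|_n^2=\int|f|^2e^{-2q_n}dt=\|P\|_n^2$. If $f_k$ corresponds to $p_k$ and $k_n(\zeta,\xi)=\sum_kf_k(\zeta)f_k(\xi)$, then the kernel \eqref{Kline}, rescaled around $b_n$, is
\begin{equation}\label{Kk}
\Kn(s,t)=k_n(s,t)\,e^{-q_n(s)-q_n(t)},
\end{equation}
and $k_n(t,t)=\max\{|f(t)|^2:\|f\|_n\le1\}$ for real $t$.

Put $\psi_*(\zeta)=-\frac23\re\zeta^{3/2}$. We shall choose $u_n$ so that the following properties hold.

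\begin{itemize}
\item[(A1)] $\psi_n\to\psi_*$ locally uniformly. In the disc $|\zeta|<2L$ the function $\psi_n$ is continuous, $|\psi_n(\zeta)|\le C|\zeta|^{3/2}$, and the Riesz measure of $\psi_n$ is carried by $(-2L,0]$ with a density between $c|t|^{1/2}$ and $C|t|^{1/2}$. Moreover, $\psi_n=q_n$ on $(-2L,0]$ and $\psi_n\le q_n$ on $(0,2L)$.
\item[(A2)] $|f(\zeta)|\le\exp\{\psi_n(\zeta)+\eps_nL^{1/2}\}\|f\|_n$ for $f\in\Hn$ and $|\zeta|\le L$.
\item[(A3)] Every entire function $f$ with $I_n(f):=\int_{|\zeta|>L/2}|f|^2e^{-2\psi_n}dA<\infty$ belongs to $\Hn$ and satisfies
\[
\int_{|t|>L}|f|^2e^{-2q_n}dt\le e^{\eps_nL^{1/2}}I_n(f).
\]
\end{itemize}

The first lemma bounds the kernel from above.

\begin{lem}\label{l:up}
Assume {\rm(A1)} and {\rm(A2)}. If $f\in\Hn$ and $\|f\|_n\le1$, then
\begin{equation}\label{up}
|f(\zeta)|^2\le\frac{2}{|\zeta|^{1/2}\re\sqrt\zeta}\exp\bigl\{2\psi_n(\zeta)+\eps_n|\zeta|^{1/2}\bigr\},\qquad|\zeta|\le L .
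\end{equation}
The kernels $k_n$ form a normal family on $\C^2$.
\end{lem}

For the lower bound it is convenient to allow a shifted limit.

\begin{itemize}
\item[(A1$'$)] $\psi_n\to\psi_*+s_0\re\sqrt\zeta$ locally uniformly, where $s_0\ge0$. The Riesz measure of $\psi_n$ is at least $c|t|^{1/2}dt$ on $(-L,0)$. If $-L\le t\le L$ and $|\zeta-t|\le(2+|t|)^{-2}$, then $\psi_n(\zeta)\le q_n(t)+C$.
\end{itemize}

\begin{lem}\label{l:low}
Property {\rm(A1)} implies {\rm(A1$'$)} with $s_0=0$. If {\rm(A1$'$)} and {\rm(A3)} hold and $q_n\to0$ in measure on bounded intervals, then
\[
\liminf_{n\to\infty}k_n(t,t)\ge\QA(t-s_0,t-s_0),\qquad t\in\R .
\]
\end{lem}

The two bounds determine the limit.

\begin{prop}\label{p:core}
Assume {\rm(A1)--(A3)}, and let $q_n\to0$ in measure on bounded intervals. Then $k_n\to\QA$ locally uniformly on $\C^2$. If in addition
\begin{equation}\label{extra}
q_n\to0\ \text{ locally uniformly},\qquad q_n(t)-\psi_n(t)\ge ct^{3/2}\ \text{ on }(0,L),
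\end{equation}
then assertions {\rm(i)} and {\rm(ii)} hold with the centre $b_n$.
\end{prop}

\begin{proof}
Let $k$ be the limit of a subsequence of $k_n$, along which we may assume that $q_n\to0$ almost everywhere. Fix $t\in\R$ and put $h=k(\cdot,t)$. Since $\|k_n(\cdot,t)\|_n^2=k_n(t,t)$, Fatou's lemma gives $\|h\|_{L^2(\R)}^2\le k(t,t)$. By \eqref{up}, $h$ satisfies the hypothesis of Proposition~\ref{p:repr}, so $\int h(s)\QA(s,t)\,ds=k(t,t)$. Hence
\[
\|h-\QA(\cdot,t)\|^2_{L^2(\R)}\le k(t,t)-2k(t,t)+\QA(t,t)\le0
\]
by Lemma~\ref{l:low}. Thus $k=\QA$.

Assume \eqref{extra}. Then (i) follows from \eqref{Kk}, and \eqref{up} gives
\begin{equation}\label{tail}
\Kn(t,t)\le Ce^{-ct^{3/2}},\qquad1\le t\le L .
\end{equation}
The hole probability in (ii) is the series $\sum_l\frac{(-1)^l}{l!}\int\det\{\Kn(t_j,t_k)\}\,dt_1\cdots dt_l$, where each $t_j$ runs over the part of $\Delta$ lying in the rescaled window. The determinants lie between $0$ and $\prod_j\Kn(t_j,t_j)$. So (i), \eqref{tail} and dominated convergence give (ii).
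\end{proof}

It remains to find the functions $u_n$. Under C3 the equilibrium potential itself will do.

\begin{lem}\label{l:C3}
Under {\rm C1} and {\rm C3}, properties {\rm(A1)--(A3)} hold for all small $r$ with $u_n=U$, $b_n=0$, and $a_n$ equal to the number $a$ of Proposition~\ref{p:U}.
\end{lem}

\begin{lem}\label{l:C2}
Under {\rm C1} and {\rm C2}, there are $u_n$ and $b_n\to0$ such that {\rm(A1)--(A3)} and \eqref{extra} hold with $a_n=q'(b_n)$ and some $r>0$.
\end{lem}

Theorem~\ref{t:local} follows at once from Lemma~\ref{l:C2} and Proposition~\ref{p:core}.

\begin{proof}[Proof of Theorem \ref{t:iff}]
We use the data of Lemma~\ref{l:C3}. Put $h(s)=(q(s)-q(0)-as)/|s|^{3/2}$, so that
\[
q_n(t)=\gamma^{-3/2}|t|^{3/2}h(t/N).
\]
By \eqref{Uq} and Proposition~\ref{p:U}, $h(s)\to0$ as $s\uparrow0$. Hence the slope in either part of the theorem can only be this $a$. The ratio of consecutive values of $N$ tends to one. Therefore the condition in (a) means that $q_n\to0$ locally uniformly, and the condition in (b) means that $q_n\to0$ in measure on bounded intervals. Note also that the functions $X_n=e^{-2q_n}\le e^{-2\psi_n}$ are locally uniformly bounded.

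If \eqref{taylor} holds, then $q(s)-U(s)\sim\frac23\gamma^{3/2}s^{3/2}$ as $s\downarrow0$. So \eqref{extra} holds for small $r$, and Proposition~\ref{p:core} gives (i) and (ii). Under the condition in (b), the same proposition shows that
\[
\det\{\Kn(t_j,t_k)\}=\det\{k_n(t_j,t_k)\}\prod_jX_n(t_j)\to\det\{\QA(t_j,t_k)\}\quad\text{in }L^1_{\rm loc}.
\]

Conversely, suppose that $\Kn(t,t)=k_n(t,t)X_n(t)$ converges weakly to $\QA(t,t)$. On the negative half-axis $X_n\to1$ locally uniformly. So every limit point of the normal family $k_n(\zeta,\zeta)$ equals $\QA(\zeta,\zeta)$ there, and hence everywhere. As $\QA(t,t)>0$, we get $X_n\to1$ weakly on $\R$. If (i) holds, this convergence is locally uniform, which proves (a).

In general we use the identity $q_{8n}(4t)=8q_n(t)$, which shows that $X_n^8\to1$ weakly too. Then the non-negative functions $X_n^8-8X_n+7$ tend to zero in $L^1_{\rm loc}$. The polynomial $X^8-8X+7$ vanishes only at $X=1$, so $q_n\to0$ in measure on bounded intervals.
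\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
(a) Start from an analytic potential satisfying C1, for example $-2\cos\lambda$ (see \cite{BDJ}). Add to the corresponding $q$ a compactly supported function $W\ge0$ which vanishes on $\sigma$, equals $x_+^{3/2}$ near $0$, and is smooth elsewhere. By \eqref{Uq}, $\nu$ does not change, and Lemma~\ref{l:C3} applies. For the centre $0$ we have $q_n(t)\to\gamma^{-3/2}t_+^{3/2}$ locally uniformly, and \eqref{tail} still follows from \eqref{up}.

Suppose that (i) and (ii) hold with some centres $\beta_n\to0$. Passing to a subsequence, let $N\beta_n\to t_*\in[-\infty,+\infty]$. The case $t_*=+\infty$ contradicts (i) by \eqref{tail}. If $t_*$ is finite, a limit point $k$ of $k_n$ satisfies
\[
k(t,t)\exp\{-2\gamma^{-3/2}t_+^{3/2}\}=\QA(t-t_*,t-t_*)>0 .
\]
This is impossible, since $t_+^{3/2}$ is not analytic.

Let $t_*=-\infty$, and let $Z$ be the number of eigenvalues in $[-1/N,0]$. Applying (ii) to $\Delta=[T,\infty)$ with large $T$, we get $\mathbb P(Z>0)\to0$. On the other hand, adding $W$ decreases $\|P\|_n$, and so it increases $\Kn(t,t)$ for $-1\le t\le0$. Theorem~\ref{t:iff} for the original potential then gives $\mathbb EZ\ge c$. For a determinantal process with a symmetric kernel $\mathbb EZ^2\le\mathbb EZ+(\mathbb EZ)^2$. Hence $\mathbb P(Z>0)\ge c/(1+c)$, a contradiction.

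\smallskip
(b) Let $\nu_0$ be the semicircle law on $S=[-2,0]$, and let $\nu_1$ be the Cantor measure on the middle-third Cantor set $E\subset[2,3]$. Put $\nu=(\nu_0+\nu_1)/2$ and $\ell=0$. The function $U$ is H\"older continuous on $\C$ with exponent $1/2$. Define $q=U+\phi$, where
\[
\phi(x)=\begin{cases}
\frac12\bigl((x+1)^2-\int\log|x-y|\,\nu_0(dy)\bigr)+\text{const}&\text{near }S,\\[2pt]
\log^{-2}(1/\dist(x,E))&\text{near }E.
\end{cases}
\]
The constant is chosen so that $\phi=0$ on $S$, and then $\phi$ is comparable to $\dist(x,S)^{3/2}$ near $S$. Elsewhere $\phi$ is positive and Lipschitz, and it is constant for large $|x|$. Then \eqref{Uq} and C1 hold, and $q$ is analytic near $0$. The potential $V(\lambda)=2q(x)-\log(1+x^2)$, $x=\tan(\lambda/2)$, is smooth at $\lambda=\pi$ and has the required modulus of continuity.

Let $G(z)=\int g(z,x)\,\nu_1(dx)$, where $g$ is the Green function of $\overline\C\setminus S$. The function $G$ is bounded, non-negative and H\"older continuous with exponent $1/2$. It vanishes on $S$, and its Riesz measure is $-\nu_1$ plus a positive measure on $S$. Reflection in the variable $\sqrt z$ shows that near $0$ we have $G(z)=(\kappa+O(|z|))\re\sqrt z$ with $\kappa>0$. Put
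\[
u_n=U+\tau n^{-2/3}G,\qquad\tau=(6\max G)^{-1},\qquad b_n=0,\qquad a_n=a .
\]
These functions are subharmonic for large $n$. By Proposition~\ref{p:U}, the data $u_n=U$ satisfy (A1), hence (A1$'$), and also \eqref{extra}. The term with $G$ adds to $\psi_n$ a function which is at most $C\re\sqrt\zeta$ for $|\zeta|<2L$ and converges to $s_0\re\sqrt\zeta$, where $s_0=\tau\kappa\gamma^{-1/2}$. Since $C\sqrt t-ct^{3/2}$ is bounded above, (A1$'$) holds with this $s_0>0$.

To check (A3), note that an entire $P$ with $\int_{|z|>r/2}|P|^2e^{-2nu_n}dA<\infty$ lies in $\Pn$, because $u_n=\log|z|+O(1)$ at infinity. By the H\"older continuity of $u_n$ and the mean value inequality,
\[
|P(x)|^2e^{-2nq(x)}\le Cn^4e^{2n(u_n-q)(x)}\int_{D(x,n^{-2})}|P|^2e^{-2nu_n}dA .
\]
Outside a small fixed neighbourhood of $E$ we have $n(u_n-q)=\tau n^{1/3}G-n\phi\le C$. Inside it, $\phi\ge n^{-2/3}$ except on the set where $\dist(x,E)<e^{-n^{1/3}}$. This set has measure at most $Ce^{-n^{1/3}/3}$, since $1-\log2/\log3>1/3$. As $2\tau G\le1/3$, the integral of $e^{2n(u_n-q)}$ over the neighbourhood is bounded. Integration in $x$ now gives (A3).

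Lemma~\ref{l:low} yields $\liminf\Kn(t,t)\ge\QA(t-s_0,t-s_0)>\QA(t,t)$ for all $t$. By Fatou's lemma this excludes weak convergence to $\QA(t,t)$.
\end{proof}

\section{Auxiliary Results}\label{s:aux}

\begin{proof}[Proof of Lemma \ref{l:up}]
Let $R=L^{1/2}$. The function
\[
v(w)=\log|f(w^2)|-\psi_n(w^2)+\tfrac12\log|w|
\]
is subharmonic in the half-disc $\{\re w>0,\ |w|<R\}$ and upper semicontinuous on its closure. By (A2), on the semicircle we have $v\le M-\log R$ with some $0\le M=o(R)$ independent of $f$. Let $h(w)\le C|w|/R$ be the harmonic measure of the semicircle.

The bounded subharmonic function $e^{2(v-Mh)}$ is at most $R^{-2}$ on the semicircle. At a point $w=iy$ of the diameter it equals $|y|\,|f(-y^2)|^2e^{-2q_n(-y^2)}$, and the integral of this expression over $|y|<R$ is at most $\|f\|_n^2\le1$. The Poisson kernel of the right half-plane does not exceed $(\pi\re w)^{-1}$. Hence
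\[
e^{2(v(w)-Mh(w))}\le R^{-2}+(\pi\re w)^{-1}\le2/\re w ,
\]
which gives \eqref{up}.

The logarithm of $|\zeta|^{1/2}\re\sqrt\zeta$ is locally integrable with respect to area. So the mean value inequality for $\log|f|$ shows that the unit balls of $\Hn$ are uniformly bounded on compact sets. By the Cauchy inequality, so are the kernels $k_n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:low}]
Assume (A1), and let $-L\le t\le L$. In $D(t,1)$ write $\psi_n$ as the potential of its Riesz measure in this disc plus a harmonic function. The potential is bounded and $\frac12$-H\"older with the constant $C(2+|t|)^{1/2}$. The harmonic part is then bounded by $C(2+|t|)^{3/2}$, and so is its gradient in $D(t,\frac12)$. Thus $\psi_n(\zeta)\le\psi_n(t)+C\le q_n(t)+C$ for $|\zeta-t|\le(2+|t|)^{-2}$. This proves the first assertion.

Now put $\psi=\psi_*+s_0\re\sqrt\zeta$, and let $f$ be an entire function such that
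\begin{equation}\label{decay}
|f(\zeta)|\le C_j(1+|\zeta|)^{-j}e^{\psi(\zeta)}\quad\text{for every }j .
\end{equation}
We shall construct $f_n\in\Hn$ such that $f_n\to f$ locally uniformly and $\|f_n\|_n\to\|f\|_{L^2(\R)}$. Then $\liminf k_n(t,t)\ge|f(t)|^2/\|f\|^2_{L^2(\R)}$, and Proposition~\ref{p:dense} completes the proof.

We first remove a little mass from $\psi_n$. Let $g_n$ be the Green function of $\overline\C\setminus[-L/8,-1]$ with pole at infinity, and put $G_n(\zeta)=\int_1^2g_n(\zeta/s)\,ds$. Then $G_n\ge0$ everywhere, $G_n\ge c$ for $|\zeta|\ge L/2$, and $G_n=O(L^{-1/2})$ on each compact set. The Riesz measure of $G_n$ is the average over $s\in[1,2]$ of the arcsine laws of the intervals $[-sL/8,-s]$. So it is carried by $[-L/4,-1]$ and has a density at most $CL^{-1/2}$.

Choose $m_n\to\infty$ such that $m_n=o(L^{1/2})$ and $\eps_nL^{1/2}=o(m_n)$, where $\eps_n$ comes from (A3). By (A1$'$), if $T$ is a large constant, the function
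\[
\varphi_n(\zeta)=\psi_n(\zeta)-m_nG_n(\zeta)-5\int_T^{T+1}\log|\zeta+s|\,ds
\]
is subharmonic on $\C$. The weight $e^{-2\varphi_n}(1+|\zeta|^2)^{-2}$ is comparable to
\[
W_n(\zeta)=(1+|\zeta|)^6e^{-2\psi_n(\zeta)+2m_nG_n(\zeta)}.
\]

H\"ormander's theorem \cite[Theorem 4.4.2]{Ho} states that, for $\varphi$ subharmonic on $\C$, the equation $\bar\partial v=g$ has a solution with
\[
\int|v|^2e^{-2\varphi}(1+|\zeta|^2)^{-2}dA\le\int|g|^2e^{-2\varphi}dA
\]
whenever the right-hand side is finite. Let $\chi$ be a smooth function equal to $1$ on $D(0,1)$ and supported in $D(0,2)$, and put $\chi_n(\zeta)=\chi(\zeta/R_n)$. We let $R_n\to\infty$ so slowly that $|\psi_n-\psi|+m_nG_n\le1$ on $D(0,2R_n)$. By \eqref{decay},
\[
\int|\chi_nf|^2W_n\,dA\le C,\qquad\int|f\bar\partial\chi_n|^2e^{-2\varphi_n}dA\to0 .
\]
Hence there are $v_n$ with $\bar\partial v_n=f\bar\partial\chi_n$ and $\int|v_n|^2W_n\,dA\to0$. The functions $f_n=\chi_nf-v_n$ are entire, converge to $f$ locally uniformly, and satisfy $\int|f_n|^2W_n\,dA\le C$.

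In particular, $I_n(f_n)\le Ce^{-cm_n}$. By (A3), $f_n\in\Hn$, and the contribution of $|t|>L$ to $\|f_n\|_n^2$ tends to zero. For $|t|\le L$, the mean value inequality in the disc $B=D(t,(2+|t|)^{-2})$ and (A1$'$) give
\[
|f_n(t)|^2e^{-2q_n(t)}\le C(2+|t|)^4\int_B|f_n|^2e^{-2\psi_n}dA\le C(2+|t|)^{-2}.
\]
So $\|f_n\|_n\to\|f\|_{L^2(\R)}$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:C3}]
Property (A1) follows from C1, \eqref{Uq} and Proposition~\ref{p:U}. Put $\delta_n=\exp\{-\kappa_nn^{1/3}\}$. If $\kappa_n\to0$ slowly enough, then C3 gives
\[
\log(1/\delta_n)+n\omega(q,\sqrt{\delta_n})+n\sqrt{\delta_n}=o(n^{1/3}).
\]
Thus (A2) follows from \eqref{Phiup}.

Next, $nU(z)\le nq(x)+o(n^{1/3})$ uniformly for $x\in\R$ and $z\in D(x,\delta_n)$. For $x$ near $\sigma$ this is \eqref{two}. Away from $\sigma$ it holds because $U$ is Lipschitz there and $U\le q$. Hence, for any entire $P$,
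\[
|P(x)|^2e^{-2nq(x)}\le e^{o(n^{1/3})}\int_{D(x,\delta_n)}|P|^2e^{-2nU}dA .
\]
Integration over $|x|>r$ gives the inequality in (A3). If $\int_{|z|>r/2}|P|^2e^{-2nU}dA$ is finite, then $P\in\Pn$, since $U=\log|z|+O(1)$ at infinity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:C2}]
Condition C2 implies $\omega(q',t)=o(\sqrt t)$ near $0$. So, by Proposition~\ref{p:U}, we have $a=q'(0)$ and $q>U$ just to the right of $0$. Fix $r_0>0$ so small that C1 and C2 apply on $[-3r_0,3r_0]$, $\rho(x)\ge c|x|^{1/2}$ on $[-3r_0,0]$, and $q>U$ on $(0,3r_0]$. Put $D=D(0,r_0)$ and $J=(-r_0,r_0)$. The proof has four steps.

\smallskip
\emph{Step 1. A polynomial which is almost extremal on $\partial D$.}
Put $F_n=n^{-1}(\Phi_n-2\log n)$. By \eqref{nik} with $\delta=1/n$, we have $F_n\le q$ on $[-2r_0,2r_0]$. Let $\xi$ be uniformly distributed on the unit sphere of $\R^n$, and put
\[
p=n^{-2}\sum_{k=0}^{n-1}\xi_kp_k,\qquad l_n=n^{-1}\log|p| .
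\]
Then $\|p\|_n\le1$ and $l_n\le F_n$. For each $z$, either the real or the imaginary part of the vector $(p_k(z))_k$ has length at least $2^{-1/2}e^{\Phi_n(z)}$. Hence
\[
n\,\mathbb E\,(F_n(z)-l_n(z))\le\log\sqrt2+\mathbb E\log(1/|\xi_0|)\le C\log n .
\]
Almost surely $p$ has no zeros on $\partial D$. We can therefore fix a real polynomial $p$ of this form, without zeros on $\partial D$, such that
\begin{equation}\label{avg}
\int_{\partial D}(F_n-l_n)\,|dz|\le Cn^{-1}\log n .
\end{equation}

\smallskip
\emph{Step 2. The obstacle problem.}
Consider the family of all subharmonic functions $v$ on $\C$ such that $v\le l_n$ outside $D$ and $v\le q$ on $J$. It contains $l_n$, and in $D$ its members are bounded by the Poisson integral of $l_n$. By this bound and \eqref{two}, the upper regularization $u_n$ of its supremum again belongs to the family. Thus $u_n$ is the largest member. It equals $l_n$ outside $D$, and $u_n(\bar z)=u_n(z)$.

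The contact set $\Lambda_n=\{x\in J:u_n(x)=q(x)\}$ is closed in $J$. Poisson modification in small discs shows that $u_n$ is harmonic in $D\setminus\Lambda_n$. Since $u_n$ is continuous on $\Lambda_n$, it is continuous in $D$ by the continuity principle \cite[Theorem 3.1.3]{Ra}.

Let $v$ be continuous on $\overline D$, subharmonic in $D$, and at most $q$ on $J$. Let $h$ be the Poisson integral of $(v-l_n)_+$. The function $\max(v-h,l_n)$, extended by $l_n$ outside $D$, belongs to the family. Hence
\begin{equation}\label{comp}
u_n\ge v-C\int_{\partial D}(v-l_n)_+|dz|\quad\text{on }D(0,r_0/2).
\end{equation}
Taking $v=F_n$ and using \eqref{avg}, we get $\Phi_n\le nu_n+C\log n$ on $D(0,r_0/2)$. This is (A2), for any $b_n\to0$ and $r<r_0/4$.

Taking $v=U$ and using \eqref{avg} and Proposition~\ref{p:Phi}, we get $u_n\ge U-\eps_n$ on $D(0,r_0/2)$. Conversely, $u_n\le U+\eps_n$ outside $D$ by Proposition~\ref{p:Phi}, and $u_n\le q=U$ on $\sigma\cap J$. By the maximum principle $u_n\le U+\eps_n$ everywhere. Thus
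\begin{equation}\label{conv}
u_n\to U\quad\text{uniformly on }D(0,r_0/2).
\end{equation}

We now check (A3), again for any $b_n\to0$ and $r<r_0/4$. Let $P$ be entire with
\[
I=\int_{|z-b_n|>r/2}|P|^2e^{-2nu_n}dA<\infty .
\]
Then $P/p$ is square integrable outside $\overline D$. So it is holomorphic there and vanishes at infinity, whence $P\in\Pn$. For $|x|\ge3r_0/2$, the mean value inequality for $P/p$ gives $|P(x)|^2\le CI|p(x)|^2$. These $x$ contribute at most $CI\|p\|_n^2\le CI$ to $\|P\|_n^2$.

For $|x|<3r_0/2$ we use the inequality $u_n\le q$ on $[-2r_0,2r_0]$. By \eqref{two} it gives $nu_n\le nq(x)+C$ on $D(x,n^{-2})$. Hence $|P(x)|^2e^{-2nq(x)}\le Cn^4I$ if $|x-b_n|>r$. This proves (A3).

\smallskip
\emph{Step 3. The contact set at macroscopic distance from $0$.}
Put $r_1=r_0/4$. We claim that for every small $\eps>0$ and all large $n$
\begin{equation}\label{contact}
[-r_1,-\eps]\subset\Lambda_n,\qquad[\eps,r_1]\cap\Lambda_n=\emptyset .
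\end{equation}
The second relation follows from \eqref{conv}. For the first we use a barrier of the kind usual in thin obstacle problems. Let $x_0\in[-r_1,-\eps]$ and $\delta=\eps/2$, and let $\eta=\pi\inf\rho>0$, the infimum being taken over $[-2r_1,-\delta]$. The function
\[
v(z)=U(z)-\eta|\im z|-\frac\eta{2\delta}\re(z-x_0)^2
\]
is subharmonic in $D(x_0,\delta)$ and at most $q$ on the real diameter. On the boundary circle $v\le U-\eta\delta/2$, which is less than $u_n$ for large $n$, uniformly in $x_0$. The maximality of $u_n$ gives $u_n(x_0)\ge v(x_0)=q(x_0)$, and \eqref{contact} follows.

We define $b_n$ as the largest point of $\Lambda_n\cap[-r_1,r_1]$. By \eqref{contact}, $b_n\to0$.

\smallskip
\emph{Step 4. The free boundary.}
Let $D_1=D(0,r_1)$. Let $v_n$ solve the Dirichlet problem in $D_1\setminus(-r_1,b_n]$ with the data $u_n$ on $\partial D_1$ and $q$ on the slit. These data are continuous, since $-r_1\in\Lambda_n$. The difference $v_n-u_n$ is harmonic in the slit disc and vanishes on $\partial D_1$. On the slit it equals $q-u_n$, which is non-negative and tends to zero uniformly. Hence $v_n\ge u_n$, and $v_n\to U$ uniformly. We shall compute the behaviour of $v_n$ at $b_n$ and deduce that $v_n=u_n$.

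Extend $q'$ from $[-r_0,r_0]$ to a continuous function $y$ on $\R$ which is constant on each remaining half-line. Let $\omega$ be its modulus of continuity. For small real $b$ and $z\notin(-\infty,0)$ put
\[
H_b(z)=\frac1\pi\int_0^\infty\frac{y(b-s)-y(b)}{\sqrt s\,(s+z)}\,ds .
\]
By dominated convergence $H_b(z)\to H_0(z)$ as $b\to0$. We claim that, uniformly in $b$,
\begin{equation}\label{H}
|H_b(z)-H_b(0)|\le C\int_0^\infty\min\Bigl(1,\frac{|z|}s\Bigr)\frac{\omega(s)}{s^{3/2}}\,ds\longrightarrow0,\qquad z\to0 .
\end{equation}
Indeed, $\pi(H_b(z)-H_b(0))=-z\int_0^\infty g(s)(s+z)^{-1}ds$, where $g(s)=(y(b-s)-y(b))s^{-3/2}$. Put $t=|z|$. The ranges $s<t/2$ and $s>2t$ clearly obey \eqref{H}. On $[t/2,2t]$ we write $g(s)=g(t)+(g(s)-g(t))$ and use
\[
\Bigl|\int_{t/2}^{2t}\frac{ds}{s+z}\Bigr|\le C,\qquad
\frac{|g(s)-g(t)|}{|s+z|}\le\frac C{t^{3/2}}\Bigl(\frac{\omega(|s-t|)}{|s-t|}+\frac{\omega(t)}t\Bigr).
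\]
So this range contributes at most $C\int_0^{2t}\omega(s)s^{-3/2}ds$, and \eqref{H} is proved.

By the Plemelj formula, $H_b$ is continuous up to either side of the cut, and $\re(\sqrt zH_b(z))=y(b+z)-y(b)$ there. Therefore the function
\[
w_b(z)=q(b)+q'(b)\re z+\re\int_0^z\sqrt\xi\,H_b(\xi)\,d\xi
\]
is continuous, harmonic off the negative half-axis, and equal to $q(b+z)$ for $z\in[-r_1-b,0]$.

The difference $v_n(b_n+z)-w_{b_n}(z)$ is symmetric under conjugation and vanishes on the slit. Reflection in the variable $\sqrt z$ gives
\[
v_n(b_n+z)=w_{b_n}(z)+\re\bigl(\sqrt z\,\alpha_n(z)\bigr),\qquad
U(z)=w_0(z)+\re\bigl(\sqrt z\,\alpha(z)\bigr),
\]
where $\alpha_n$ and $\alpha$ are holomorphic in $|z|<r_1/2$ and real on the real axis. The differences converge boundedly, so $\alpha_n\to\alpha$ locally uniformly. Differentiating, we get
\begin{equation}\label{grad}
2\partial_zv_n(b_n+z)=q'(b_n)+\frac{\kappa_n}{\sqrt z}-\sqrt z\,B_n(z),
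\end{equation}
where
\[
\kappa_n=\frac{\alpha_n(0)}2,\qquad B_n(z)=-H_{b_n}(z)-\alpha_n'(z)-\frac{\alpha_n(z)-\alpha_n(0)}{2z}.
\]
By \eqref{H}, $B_n(z)\to-H_0(0)-\frac32\alpha'(0)$ as $z\to0$ and $n\to\infty$ jointly. Comparing the formula for $U$ with Proposition~\ref{p:U}, we see that this limit equals $\gamma^{3/2}$. Fix $r<r_1/4$ so that $|B_n(z)-\gamma^{3/2}|\le\gamma^{3/2}/2$ for $|z|\le2r$ and large $n$.

By \eqref{grad}, $v_n(b_n+z)=q(b_n)+2\kappa_n\re\sqrt z+O(|z|)$. If $\kappa_n<0$, the mean of $v_n$ over a small circle around $b_n$ is less than $q(b_n)=u_n(b_n)$. This is impossible, because $u_n\le v_n$ and $u_n$ is subharmonic. Thus $\kappa_n\ge0$.

For $0<s<2r$, the upward normal derivative of $v_n$ at $b_n-s$ is
\[
\kappa_ns^{-1/2}+s^{1/2}\re B_n(-s+i0)>0 .
\]
So $v_n$ is subharmonic near these points. By \eqref{contact}, all other points of the slit belong to $\Lambda_n$ for large $n$. Hence $v_n-u_n$ is subharmonic in $D_1\setminus\Lambda_n$ and vanishes on the boundary of this set. Therefore $v_n=u_n$. Now the inequality $u_n\le q$ to the right of $b_n$ forces $\kappa_n=0$. We conclude that
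\[
u_n(b_n+z)=q(b_n)+q'(b_n)\re z-\re\int_0^z\sqrt\xi\,B_n(\xi)\,d\xi,\qquad|z|\le2r,
\]
that $u_n=q$ on $[b_n-2r,b_n]$, and that the Riesz density of $u_n$ at $b_n-s$ is $\pi^{-1}s^{1/2}\re B_n(-s+i0)$. This gives (A1). Finally,
\[
|q(b_n+s)-q(b_n)-q'(b_n)s|\le|s|\,\omega(|s|)=o(|s|^{3/2})
\]
uniformly in $n$. After decreasing $r$ if necessary, we obtain \eqref{extra}.
\end{proof}

\section{Appendix}

We use the following standard facts (see \cite{DLMF,TW,VS}). The map $h\mapsto\int h(s)\Ai(\cdot+s)\,ds$ is unitary on $L^2(\R)$, and
\[
\QA(x,y)=\int_0^\infty\Ai(x+s)\Ai(y+s)\,ds .
\]
In particular, $y\mapsto\QA(\cdot,y)$ is continuous from $\C$ to $L^2(\R)$, and $\|\QA(\cdot,t)\|_{L^2(\R)}^2=\QA(t,t)$ for real $t$. The function $\QA(t,t)$ is positive and strictly decreasing. Finally, $|\Ai(\zeta)|\le Ce^{\psi_*(\zeta)}$ on $\C$.

\begin{prop}\label{p:dense}
For $s_0\ge0$ and $t\in\R$, the supremum of $|f(t)|^2/\|f\|^2_{L^2(\R)}$ over the non-zero entire functions satisfying \eqref{decay} is at least $\QA(t-s_0,t-s_0)$.
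\end{prop}

\begin{proof}
Take $f(\zeta)=\int h(s)\Ai(\zeta+s)\,ds$ with $h\in C_c^\infty(-s_0,\infty)$. By the Airy equation and integration by parts, $\zeta^jf(\zeta)$ has the same form with $h$ replaced by $(d^2/ds^2-s)^jh$. The derivative of $\psi_*$ in the real direction is $-\re\sqrt\zeta\le0$, and $\re\sqrt\zeta$ is a non-decreasing function of $\re\zeta$. Hence $\psi_*(\zeta+s)\le\psi_*(\zeta)+s_0\re\sqrt\zeta$ for $s\ge-s_0$, and \eqref{decay} follows. Since $\|f\|_{L^2}=\|h\|_{L^2}$, the supremum over such $h$ is $\int_{-s_0}^\infty\Ai(t+s)^2ds$.
\end{proof}

The next statement is a Paley--Wiener theorem for the Airy kernel. Results of this kind are due to Levin and Lubinsky \cite{LL09}. We include a proof of the version that we need.

\begin{prop}\label{p:repr}
Let $f$ be entire, $f\in L^2(\R)$, and
\[
|f(\zeta)|\le C|\zeta|^{-1/4}(\re\sqrt\zeta)^{-1/2}e^{\psi_*(\zeta)},\qquad\zeta\notin(-\infty,0].
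\]
Then $\int_\R f(x)\QA(x,y)\,dx=f(y)$ for all real $y$.
\end{prop}

\begin{proof}
By continuity it suffices to prove the formula for $\im y>0$. Write $\Ai=A_++A_-$, where $A_\pm(\zeta)=-e^{\mp2\pi i/3}\Ai(e^{\mp2\pi i/3}\zeta)$. By \cite[\S\S9.2, 9.7]{DLMF}, we have $A_+\Ai'-A_+'\Ai=(2\pi i)^{-1}$ and
\[
|A_\pm(\zeta)|+|A_\pm'(\zeta)|\le C|\zeta|^{1/4}e^{-\psi_*(\zeta)},\qquad\pm\im\zeta\ge0,\quad|\zeta|\ge1 .
\]
Accordingly, $\QA=Q_++Q_-$ with
\[
Q_\pm(\zeta,y)=\frac{A_\pm(\zeta)\Ai'(y)-A_\pm'(\zeta)\Ai(y)}{\zeta-y}.
\]
In the integral of $fQ_\pm$ over $[-R,R]$ we close the contour by the semicircle $\zeta=Re^{i\phi}$ in the half-plane $\pm\im\zeta>0$. The semicircles contribute at most
\[
CR^{-1/4}\int_{-\pi}^\pi\cos^{-1/2}(\phi/2)\,d\phi\longrightarrow0 .
\]
The only pole enclosed is that of $Q_+$ at $\zeta=y$, and it contributes $f(y)$.
\end{proof}

\end{document}
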